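# A short coupling proof of Bédard's diffusion limit for the Metropolis algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédard (2007) gave a necessary and sufficient condition for a coordinate of the random walk Metropolis chain, on a product target with dimension-dependent scales, to converge to the Langevin diffusion behind the 0.234 rule. We give a short, self-contained proof of both directions. We compare each accept/reject decision with the decision that the other coordinates would have made alone. This writes the coordinate exactly as a Brownian motion read at a random clock, plus a correction that produces the drift. The inequalities of Chebyshev, Doob and Gronwall then finish the proof, with no functional limit theorem. We also obtain a stronger mode of convergence under fewer hypotheses.

## 1. The theorem

Let $f$ be a positive $C^1$ probability density on $\mathbb R$ such that $g=(\log f)'$ is $L$-Lipschitz. Put $I=\int g^2f$. We check in Section 3 that $0<I<\infty$.

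The target density on $\mathbb R^d$ is $\prod_{j\le d}\theta_jf(\theta_jx_j)$, with the scales of Bédard [1]. Here $n$ and $m$ are fixed, and the $K_j$ are positive constants.

* For $j\le n$, $\theta_j^2=d^{\lambda_j}/K_j$, where $\lambda_1\ge\dots\ge\lambda_n$.
* The other coordinates form $m$ groups. Group $i$ has $c_i(d)\to\infty$ members, each with $\theta_j^2=d^{\gamma_i}/K_{n+i}$.

The $c_i$ grow polynomially, and $\alpha$ is the least exponent for which the limits

$$
\lim_{d\to\infty} d^{\lambda_1-\alpha},\qquad \lim_{d\to\infty} c_i(d)\,d^{\gamma_i-\alpha}\quad(1\le i\le m) \tag{1}
$$

are finite. We use only that these limits exist, are finite and are not all zero. If $n=0$, read $d^{\lambda_1}$ as $0$.

Fix $\ell>0$. Run the Metropolis chain from stationarity, with centred Gaussian proposal increments of covariance $\ell^2d^{-\alpha}\,\mathrm{Id}$. Fix a coordinate $i^*$ with $\theta_{i^*}=1$, and let $Z^d(t)$ be its value after $\lfloor d^\alpha t\rfloor$ steps. Define

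$$
E_R=I\lim_{d\to\infty}\sum_{i=1}^m\frac{c_i(d)\,d^{\gamma_i-\alpha}}{K_{n+i}},\qquad 
\tau=\ell\sqrt{E_R},\qquad a=2\Phi(-\tau/2),\qquad v=\ell^2a,
$$

where $\Phi$ is the standard normal distribution function. With $\beta$ a standard Brownian motion, let $Z$ solve

$$
dZ(t)=\sqrt v\,d\beta(t)+\tfrac v2\,g(Z(t))\,dt,\qquad Z(0)\sim f. \tag{2}
$$

Bédard's condition is

$$
\lim_{d\to\infty}\frac{d^{\lambda_1}}{\sum_{j\le n}d^{\lambda_j}+\sum_{i\le m}c_i(d)\,d^{\gamma_i}}=0. \tag{3}
$$

**Theorem.** *$Z^d\Rightarrow Z$ in the Skorokhod topology if and only if (3) holds. When (3) holds, the following are also true.*

*(a) The chains and $Z$ can be constructed on one probability space so that*

$$
\mathbb E\sup_{t\le T}|Z^d(t)-Z(t)|^2\to0\qquad\text{for every }T<\infty .
$$

*(b) The mean acceptance rate tends to $a$. The speed $v$ has a unique maximizer $\hat\ell\approx2.38/\sqrt{E_R}$, at which $a\approx0.234$.*

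This contains Theorem 1 and Corollary 2 of [1].

## 2. Earlier proofs and what is new

Roberts, Gelman and Gilks [9] proved the i.i.d. case by convergence of generators. Bédard [1] extended their method to the present setting. Her proof uses nine auxiliary results, together with the convergence, relative compactness and core theorems of Ethier and Kurtz [5]. It treats sufficiency. The case where (3) fails is referred to a companion paper [2], which identifies the limits that arise there.

Three other methods have been used for related diffusion limits.

* Mattingly, Pillai and Stuart [8] treat changes of measure from Gaussian laws. They combine drift and covariance estimates, a martingale invariance principle and continuity of the Itô map. This is the method closest to ours.
* Jourdain, Lelièvre and Miasojedow [7] and Durmus, Le Corff, Moulines and Roberts [4] treat i.i.d. targets. They prove tightness and identify the limit through a martingale problem.
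* Zanella, Bédard and Kendall [10] treat i.i.d. targets by Mosco convergence of Dirichlet forms.

More recently, Dobson, Sanz-Serna and Zygalakis [3] gave a simple general derivation of the limiting acceptance rate and squared jump distance for differently scaled products. These are one-step quantities, whereas the Theorem concerns paths.

**What is new.** The contribution is the proof, which rests on the exact representation (10) below.

1. The Brownian motion that drives the limit is built into the chain for every $d$. This removes the step that each proof of a diffusion limit listed above delegates to general theory: generator convergence, an invariance principle, tightness with a martingale problem, or Mosco convergence. Even the ordinary central limit theorem is not used.
2. Necessity follows from the same decomposition and Jensen's inequality. The alternative limit does not have to be identified.
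3. The conclusion (a) is stronger than weak convergence.
4. We drop the $C^2$ and moment hypotheses of [1]. We also avoid the bound on $(\log f)'''$ that is used in its Lemma 8 and Proposition A.2. For i.i.d. targets, comparable or weaker regularity was already achieved in [4, 10].

**Borrowed ideas.** Leaving one coordinate out of the acceptance ratio, and approximating the rest by a conditionally Gaussian variable, go back to [9]. The use of additive noise and Gronwall's inequality follows [8]. Fathi and Stoltz [6] use a related counter of idealized acceptances for Metropolized Langevin schemes in fixed dimension. Reading an i.i.d. sequence only at selected steps is Doob's optional skipping.

## 3. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm of a random variable. Limits are as $d\to\infty$ unless stated otherwise.

**Rescaling.** Multiply coordinate $j$ by $\theta_j$. The target becomes $f^{\otimes d}$, and coordinate $j$ has proposal standard deviation $s_j=\ell\theta_jd^{-\alpha/2}$. Coordinate $i^*$ is unchanged, and its step size is $\sigma=\ell d^{-\alpha/2}$. Let

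$$
J=\{j\le n:\lambda_j=\alpha\}.
$$

For $j\in J$, the step $s_j>0$ does not depend on $d$. For the other $j\le n$ it tends to $0$, and in group $i$ we have $s_j^2=O(1/c_i(d))$ by (1). Hence

$$
\max_{j\notin J}s_j\to0,\qquad I\sum_{j\notin J}s_j^2\to\tau^2. \tag{4}
$$

The denominator in (3), divided by $d^\alpha$, has a finite positive limit. So **(3) holds if and only if $J=\emptyset$**. In that case one of the group limits in (1) is positive, so $\tau>0$.

**The density.** The Lipschitz bound gives $f(x+t)\ge f(x)e^{tg(x)-Lt^2/2}$. Integrating in $x$ yields $\int e^{tg}f\le e^{Lt^2/2}$ for all real $t$. Thus $g$ has all moments under $f$. Also $I>0$, because $f$ is not constant.

Let $g'$ be a Borel version of the a.e. derivative of $g$, with $|g'|\le L$. Both $f'=gf$ and its derivative $(g'+g^2)f$ are integrable, so the latter has integral zero. Therefore

$$
\chi(y):=\int g'(x+y)f(x)\,dx\quad\text{satisfies}\quad\chi(0)=-I. \tag{5}
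$$

The function $\chi$ is bounded. It is continuous because translation is continuous in $L^1$.

**The acceptance function.** Put $\psi(u)=1\wedge e^u$ and $\psi'(u)=e^u\mathbf 1_{\{u<0\}}$. If $\tau>0$, the density $p$ of $G\sim N(-\tau^2/2,\tau^2)$ satisfies $e^up(u)=p(-u)$. Hence

$$
\mathbb E\psi'(G)=\mathbb P(G>0)=a/2,\qquad \mathbb E\psi(G)=a. \tag{6}
$$

## 4. One step of the chain

In Sections 4 and 5 we assume $i^*\notin J$, so that $\sigma\to0$. This is automatic under (3).

Let $X\sim f^{\otimes d}$, $\xi\sim N(0,\mathrm{Id})$ and $U\sim\mathrm{Unif}(0,1)$ be independent, and set

$$
\Delta_j=\log\frac{f(X_j+s_j\xi_j)}{f(X_j)},\qquad S=\sum_{j\ne i^*}\Delta_j,\qquad H=\sum_{j\in J}\Delta_j .
$$

Abbreviate $x=X_{i^*}$, $\zeta=\xi_{i^*}$ and $\Delta=\Delta_{i^*}$. The true decision and the decision made without coordinate $i^*$ are

$$
A=\mathbf 1\{U\le e^{S+\Delta}\},\qquad B=\mathbf 1\{U\le e^{S}\}.
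$$

The increment of coordinate $i^*$ is

$$
\sigma\zeta A=\sigma\zeta B+D,\qquad\text{where } D=\sigma\zeta(A-B). \tag{7}
$$

The point of this splitting is that $B$ is independent of $\zeta$. The first term will give the noise, and $D$ will give the drift.

**Lemma 1.** *For each large $d$ there is a variable $G\sim N(-\tau^2/2,\tau^2)$, independent of $(X,\zeta,H)$, such that $S-H-G\to0$ in probability.*

*Proof.* All sums are over $\Lambda=\{1,\dots,d\}\setminus(J\cup\{i^*\})$. By Taylor's formula,

$$
S-H=\sum s_jg(X_j)\xi_j+\sum s_j^2r_j,\qquad r_j=\xi_j^2\int_0^1(1-u)\,g'(X_j+us_j\xi_j)\,du .
$$

Write the first sum as $V\eta$, where $V=(\sum s_j^2g(X_j)^2)^{1/2}$. On $\{V=0\}$ take $\eta=\xi_{\min\Lambda}$. Given $X$ and $(\xi_j)_{j\notin\Lambda}$, the variable $\eta$ is standard normal. It is therefore independent of $(X,\zeta,H)$.

We have $|r_j|\le L\xi_j^2/2$. By (4), (5) and dominated convergence,

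$$
\mathbb Er_j=\int_0^1(1-u)\,\mathbb E[\xi_j^2\chi(us_j\xi_j)]\,du\to-I/2
$$

uniformly in $j\in\Lambda$. So the means of $V^2$ and $\sum s_j^2r_j$ tend to $\tau^2$ and $-\tau^2/2$. Both are sums of independent terms, with variance $O(\sum s_j^4)$, which tends to $0$ by (4). Chebyshev's inequality gives $V\to\tau$ and $\sum s_j^2r_j\to-\tau^2/2$ in probability. Take $G=\tau\eta-\tau^2/2$. ∎

**Lemma 2.** *We have*

$$
\mathbb E|A-B|=O(\sigma),\qquad \|D\|=O(\sigma^{3/2}),\qquad \|\mathbb E[D\mid X]\|=O(\sigma^2). \tag{8}
$$

*If $J=\emptyset$, then also*

$$
\|\mathbb E[B\mid X]-a\|\to0,\qquad \big\|\mathbb E[D\mid X]-\tfrac a2\sigma^2g(x)\big\|=o(\sigma^2). \tag{9}
$$

*Proof.* Averaging over $U$ gives

$$
\mathbb E[A-B\mid X,\xi]=\psi(S+\Delta)-\psi(S)=Q\Delta,\qquad Q=\int_0^1\psi'(S+u\Delta)\,du\in[0,1],
$$

and likewise $\mathbb P(A\ne B\mid X,\xi)=Q|\Delta|$. Moreover $|\Delta-\sigma g(x)\zeta|\le L\sigma^2\zeta^2/2$. It follows that $\mathbb E|A-B|=O(\sigma)$, that $\mathbb ED^2\le\sigma^2\,\mathbb E[\zeta^2|\Delta|]=O(\sigma^3)$, and that

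$$
\big|\,\mathbb E[D\mid X]-\sigma^2\,\mathbb E[g(x)\zeta^2Q\mid X]\,\big|\le \tfrac L2\sigma^3\,\mathbb E|\zeta|^3 .
$$

This proves (8).

Now let $J=\emptyset$, so that $H=0$ and $\tau>0$. By Lemma 1, $\varepsilon:=|S-G|+|\Delta|\to0$ in probability. The function $\psi$ is 1-Lipschitz, and so is $\psi'$ on each side of $0$. Hence

$$
|\psi(S)-\psi(G)|\le\varepsilon,\qquad |Q-\psi'(G)|\le\varepsilon+\mathbf 1\{|G|\le\varepsilon\}.
$$

The law of $G$ is fixed and has no atom, so both differences tend to $0$ in probability. They are bounded by $1$, and $g(x)\zeta^2$ has a fixed square-integrable law. Therefore

$$
\|\psi(S)-\psi(G)\|\to0,\qquad \|g(x)\zeta^2(Q-\psi'(G))\|\to0 .
$$

Take conditional expectations given $X$. We have $\mathbb E[B\mid X]=\mathbb E[\psi(S)\mid X]$. By (6) and the independence of $G$ from $(X,\zeta)$,

$$
\mathbb E[\psi(G)\mid X]=a,\qquad \mathbb E[g(x)\zeta^2\psi'(G)\mid X]=\tfrac a2g(x).
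$$

This proves (9). ∎

## 5. The coupling and sufficiency

Write $X(k)$ for the state at time $k$, and $(\xi(k),U_k)$ for the randomness used in the next step. Write $x_k,\zeta_k,B_k,D_k$ for the corresponding quantities of Section 4.

**Construction.** Take $x_0\sim f$ and an independent standard Brownian motion $W$, the same for all $d$. Draw the other initial coordinates independently from $f$. The variables

$$
w_q=\sigma^{-1}\big[W((q+1)\sigma^2)-W(q\sigma^2)\big],\qquad q=0,1,\dots,
$$

are independent standard normals. At step $k$, proceed as follows.

1. Draw fresh $U_k$ and $\xi_j(k)$ for $j\ne i^*$. Together with $X(k)$, these determine $B_k$.
2. If $B_k=1$, let $\zeta_k$ be the first unused $w_q$. This is $w_{N_k}$, where $N_k=\sum_{i<k}B_i$. If $B_k=0$, let $\zeta_k$ be a fresh standard normal.
3. Make the usual Metropolis update with $(\xi(k),U_k)$.

The event $\{N_k=q\}$, and on this event everything drawn before $\zeta_k$, depend on $W$ only through $w_0,\dots,w_{q-1}$. So in both cases $\zeta_k$ is standard normal given all earlier draws. The process we have built is therefore the stationary Metropolis chain.

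When we sum (7), the terms $\sigma\zeta_iB_i$ telescope. This gives the exact identity

$$
\boxed{\;x_k=x_0+W(\sigma^2N_k)+\sum_{i<k}D_i.\;} \tag{10}
$$

**Summing the one-step estimates.** Let $F=F(X,\xi,U)$ be square integrable, and let $F_i$ be its value at step $i$. The variables $F_i-\mathbb E[F_i\mid X(i)]$ are martingale differences of norm at most $\|F\|$. By stationarity and Doob's inequality,

$$
\Big\|\max_{k\le M}\Big|\sum_{i<k}F_i\Big|\Big\|\le M\,\|\mathbb E[F\mid X]\|+2\sqrt M\,\|F\|. \tag{11}
$$

Now assume (3), fix $T$, and put $M=\lfloor T/\sigma^2\rfloor$. Consider $F=\sigma^2(B-a)$ and $F=D-\frac a2\sigma^2g(x)$. By Lemma 2, both satisfy $\|\mathbb E[F\mid X]\|=o(\sigma^2)$ and $\|F\|=o(\sigma)$. So (11) gives, in $L^2$,

$$
\max_{k\le M}|\sigma^2N_k-a\sigma^2k|\to0,\qquad 
\max_{k\le M}\Big|\sum_{i<k}\big(D_i-\tfrac a2\sigma^2g(x_i)\big)\Big|\to0. \tag{12}
$$

**Proof of (a).** Let $y(t)=x_{\lfloor t/\sigma^2\rfloor}$. Since $g$ is Lipschitz, there is a unique continuous solution $Y$ of

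$$
Y(t)=x_0+W(at)+\frac a2\int_0^tg(Y(u))\,du .
$$

Then $Z^d(t)=y(\ell^2t)$, and $Z(t):=Y(\ell^2t)$ solves (2).

By (10), $y$ satisfies the same integral equation as $Y$, with an extra term $R(t)$ on the right. With $k=\lfloor t/\sigma^2\rfloor$, this term is

$$
R(t)=\big[W(\sigma^2N_k)-W(at)\big]+\sum_{i<k}\big(D_i-\tfrac a2\sigma^2g(x_i)\big)-\tfrac a2(t-k\sigma^2)\,g(x_k).
$$

For each of the three terms, the supremum of the absolute value over $t\le T$ tends to $0$ in $L^2$.

* For the first, (12) and the uniform continuity of $W$ on $[0,T]$ give convergence in probability. The term is dominated by $2\sup_{[0,T]}|W|\in L^2$.
* For the second, this is (12).
* For the third, stationarity gives $\mathbb E\max_{k\le M}\sigma^4g(x_k)^2\le(M+1)\sigma^4I\to0$.

Gronwall's inequality now yields

$$
\sup_{t\le T}|y(t)-Y(t)|\le e^{LT/2}\sup_{t\le T}|R(t)|\to0\quad\text{in }L^2 .
$$

Since $T$ is arbitrary, this proves (a). Locally uniform convergence implies Skorokhod convergence, so $Z^d\Rightarrow Z$. ∎

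**Proof of (b).** Lemma 2 gives $\mathbb EA\to a$. The optimization is that of [9]. With $u=\tau/2$ we have $v=(8/E_R)\,u^2\Phi(-u)$. This function is strictly log-concave on $(0,\infty)$ and tends to $0$ at both ends. Its unique maximizer solves $2\Phi(-u)=u\Phi'(u)$, which gives $u\approx1.1906$. Thus $\hat\ell\approx2.38/\sqrt{E_R}$ and $a\approx0.234$. ∎

## 6. Necessity

Suppose that (3) fails, so that $J\ne\emptyset$, and that nevertheless $Z^d\Rightarrow Z$. Since $Z$ is continuous, $Z^d(t)-Z^d(0)\Rightarrow Z(t)-Z(0)$ for each $t$. Also, by (2),

$$
\frac{Z(t)-Z(0)}{\sqrt t}\Rightarrow N(0,\ell^2a)\qquad\text{as }t\downarrow0. \tag{13}
$$

If $i^*\in J$, then $\sigma$ does not depend on $d$, so $\alpha=0$. Every $Z^d$ is then constant on $[0,1)$, which contradicts (13). So assume $i^*\notin J$.

**The acceptance rate is smaller than $a$.** The joint law of the independent variables $G$ and $H$ in Lemma 1 does not depend on $d$. Hence

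$$
\mathbb EB=\mathbb E\psi(S)\to b:=\mathbb E\psi(G+H).
$$

Integrating first over $X$ shows that $\mathbb Ee^H=1$. Moreover $\mathbb P(H<0)>0$. Otherwise $H=0$ almost surely, and since the proposal has a positive density, $\prod_{j\in J}f(x_j)$ would be constant.

By Jensen's inequality,

$$
\mathbb E\psi(u+H)=\mathbb E[1\wedge e^ue^H]\le\psi(u)\qquad\text{for all }u\in\mathbb R.
$$

The inequality is strict at $u=0$, and so by continuity it is strict near $0$. The law of $G$ charges every neighbourhood of $0$, including when $\tau=0$. Therefore $b<\mathbb E\psi(G)=a$, where the equality is (6) if $\tau>0$ and is trivial if $\tau=0$.

**The coordinate therefore moves too slowly.** Sum (7) over $k=\lfloor d^\alpha t\rfloor\le\ell^2t/\sigma^2$ steps. The terms $\sigma\zeta_iB_i$ are martingale differences with second moment $\sigma^2\,\mathbb EB$. The sum of the $D_i$ is bounded by (8) and (11). Thus, with $C$ independent of $d$ and $t$,

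$$
\|Z^d(t)-Z^d(0)\|\le\ell\sqrt{t\,\mathbb EB}+Ct+C\sqrt{t\sigma}.
$$

Second moments are lower semicontinuous under weak convergence, so letting $d\to\infty$ gives

$$
\|Z(t)-Z(0)\|\le\ell\sqrt{bt}+Ct .
$$

Divide by $\sqrt t$ and let $t\downarrow0$. By (13) and the same semicontinuity, $\ell\sqrt a\le\ell\sqrt b$. This contradicts $b<a$, and the Theorem is proved. ∎

**Remark.** Sufficiency used the form of the scales only through (4). The same proof therefore gives $\mathbb E\sup_{t\le T}|x_{\lfloor t/\sigma^2\rfloor}-Y(t)|^2\to0$, with $\sigma=s_{i^*}$, for any positive deterministic step sizes satisfying $\max_js_j\to0$ and $I\sum_js_j^2\to\tau^2\in(0,\infty)$. No group structure, power law or common proposal variance is needed.
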